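\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ori}{\mathrm{or}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\title[Minimal surfaces spanning two convex curves]{Non-orientable minimal surfaces spanning\\ two convex curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Two convex plane curves in $\R^3$ are shown to lie on the boundary of their convex hull if and only if no affine image of them bounds a non-orientable minimal surface. Every non-orientable genus is realized by convex curves with disjoint convex hulls in any two non-parallel planes. This disproves the Meeks--White conjecture in the form recorded by Ekholm, White and Wienholtz.
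\end{abstract}
\maketitle

\section{Introduction}

By a \emph{convex pair} we mean a union $\Gamma=\Gamma_1\cup\Gamma_2$ of two disjoint smooth Jordan curves of positive curvature, lying in distinct planes $\Pi_1$, $\Pi_2$ of $\R^3$. We denote by $R_i\subset\Pi_i$ the closed region bounded by $\Gamma_i$. The pair is \emph{extremal} if it lies on the boundary of its convex hull, as happens when the planes are parallel. Here we study the topology of the connected minimal surfaces spanning $\Gamma$.

When the planes are parallel, Meeks conjectured that every such surface is an annulus. Shiffman \cite{Sh2} proved that the annuli are foliated by convex curves. Schoen \cite{Sc} proved the conjecture under a symmetry assumption, and Ros \cite{Ros} proved it when the flux is vertical. (See \cite{Tk} for recent work.) Meeks and White \cite{MW1,MW2} described the minimal annuli spanning extremal pairs, and conjectured that higher genus does not occur. Ekholm, White and Wienholtz \cite[Section~6]{EWW} proved that a connected minimal surface spanning any convex pair is embedded, whether it is orientable or not. They record the conjecture of Meeks and White under a hypothesis that does not require extremality:
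\begin{quote}
If $R_1\cap R_2=\emptyset$, then $\Gamma$ bounds no minimal surface of higher genus.
\end{quote}

Extremality and disjointness of the regions are both affinely invariant. The first condition is easily seen to exclude non-orientable surfaces. In Section~\ref{sec:affine} we show that no weaker affinely invariant condition does so:

\begin{theorem}\label{thm:affine}
For a convex pair $\Gamma$, the following are equivalent\/{\rm :}
\begin{itemize}
\item $\Gamma$ is not extremal.
\item Some affine image of $\Gamma$ bounds a connected non-orientable minimal surface.
\end{itemize}
The surface can be taken to be stable and embedded. Moreover, if $\Gamma$ is not extremal and $k\geq1$, then there are convex pairs arbitrarily $C^1$-close to $\Gamma$ which have an affine image bounding such a surface of genus at least $k$.
\end{theorem}

The genus of a non-orientable surface means its number of cross-caps. The equivalence involves no perturbation of the curves, so the statement displayed above already fails for a pair of ellipses.

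The affine maps in Theorem~\ref{thm:affine} change the angle between the planes, and the theorem gives only a lower bound for the genus. It is therefore natural to ask:
\begin{quote}
Which genera occur, and do they occur when the planes are nearly parallel?
\end{quote}
In Section~\ref{sec:genus} we show that all non-orientable genera occur, with $R_1\cap R_2=\emptyset$, in any two planes that are not parallel.

The closest earlier construction is the minimal M\"obius strip of \cite[Section~5]{EWW}, whose boundary is one curve of total curvature less than $4\pi$. As is done there, we verify the Douglas condition by comparing areas. We stretch $\Gamma$ along a line, so that a cross-section consists of four points. These can be joined in pairs in three ways. An orientable surface can use only two of the three, and we arrange that a surface of small area must use all of them.

Our results do not touch Meeks' conjecture for parallel planes or its version for extremal pairs. Nor do they decide whether a convex pair can bound an \emph{orientable} minimal surface of positive genus.

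\section{Preliminaries}\label{sec:prelim}

Throughout, $S$ is a compact surface with two boundary circles and no closed components. It need not be connected or orientable. If $S$ is connected and non-orientable of genus $j$, then $\chi(S)=-j$.

A continuous piecewise smooth map $f\colon S\to\R^3$ \emph{spans} a convex pair $\Gamma$ if it maps $\partial S$ homeomorphically onto $\Gamma$. Let $A(S,\Gamma)$ be the infimum of the areas of such maps. By the usual approximation, the infimum is unchanged if $f$ is required to be smooth and a diffeomorphism from $\partial S$ to $\Gamma$. We set
\[
 A_j(\Gamma):=\min_{\chi(S)\geq -j}A(S,\Gamma),\qquad
 A_{\ori}(\Gamma):=\inf_{S\ \text{orientable}}A(S,\Gamma).
\]
A \emph{minimal surface} is a conformal harmonic map, possibly branched, which spans $\Gamma$. We need two known results. The first is the solution of the Plateau--Douglas problem, including the non-orientable case.

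\begin{theorem}[\cite{Do,Sh1,Be}]\label{thm:douglas}
Let $S$ be connected. If $A(S,\Gamma)<A(S',\Gamma)$ for every $S'$ with $\chi(S')>\chi(S)$, then $A(S,\Gamma)$ is attained by a minimal surface $f\colon S\to\R^3$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~3.2 and Section~6]{EWW}}]\label{thm:eww}
A connected minimal surface spanning a convex pair is smoothly embedded, up to and including the boundary.
\end{theorem}

Now write $\R^3=\R^2\times\R$, with height $t$, and suppose that \emph{both $\Pi_1$ and $\Pi_2$ contain the $t$-axis}. Let $\Gamma^L$ be the image of $\Gamma$ under $(w,t)\mapsto(w,Lt)$, where $L>0$. It is a convex pair in the same two planes.

Let $J$ be the open interval of those $t$ for which the horizontal plane at height $t$ meets the interiors of both $R_1$ and $R_2$. For $t\in J$, this plane meets $\Gamma_1$ in two points $a_1(t),a_2(t)\in\R^2$, and meets $\Gamma_2$ in two points $a_3(t),a_4(t)\in\R^2$. We label them continuously in $t$. The three \emph{pairings} of these points are numbered as in Table~\ref{tab:pairings}.

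\begin{table}[ht]
\begin{tabular}{|c||c|l|}
\hline
Number & Pairing & Length\\
\hline\hline
$0$ & $(12)(34)$ & $\ell_0=|a_1-a_2|+|a_3-a_4|$\\
\hline
$1$ & $(13)(24)$ & $\ell_1=|a_1-a_3|+|a_2-a_4|$\\
\hline
$2$ & $(14)(23)$ & $\ell_2=|a_1-a_4|+|a_2-a_3|$\\
\hline
\end{tabular}
\medskip
\caption{The three pairings in a cross-section.}\label{tab:pairings}
\end{table}

For $i=0,1,2$, we set $g_i:=\ell_i-\ell_0$ on $J$ and $g_i:=0$ outside $J$. A \emph{word} is a step function $\sigma\colon\R\to\{0,1,2\}$ which has finitely many jumps and vanishes outside a bounded set. We define
\begin{equation}\label{eq:en}
\begin{aligned}
 e_n&:=\inf\left\{\int_{\R}g_{\sigma(t)}(t)\,dt\ \Big|\ \text{$\sigma$ is a word with at most $n$ jumps}\right\},\\
 e_{\ori}&:=\min_{i=1,2}\int_{\R}\min(0,g_i)\,dt.
\end{aligned}
\end{equation}
Note that setting a word equal to $0$ outside an interval does not increase its number of jumps.

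To relate these numbers to areas, let $f\colon S\to\R^3$ be a smooth map which sends $\partial S$ diffeomorphically onto $\Gamma^L$. Write its third coordinate as $Lh$. If $t\in J$ is a regular value of $h$, then $h^{-1}(t)$ consists of two arcs and possibly some circles. The two arcs determine a pairing $\sigma_f(t)\in\{0,1,2\}$. Outside $J$ we set $\sigma_f:=0$.

\begin{lemma}\label{lem:topology}
The function $\sigma_f$ agrees almost everywhere with a word having at most $2-\chi(S)$ jumps. If $S$ is orientable, then $\sigma_f$ omits at least one of the values $1$ and $2$.
\end{lemma}

\begin{proof}
Take regular values $t_1<\dots<t_m$ in $J$, and let $n$ be the number of changes of value in the sequence
\[
 0,\ \sigma_f(t_1),\ \dots,\ \sigma_f(t_m),\ 0.
\]
Let $N$ be a regular neighborhood of the union of $\partial S$ and the $2m$ level arcs. Then $\chi(N)=-2m$.

We count the circles of $\partial N\setminus\partial S$. Those that run along $\partial S$ between heights $t_i$ and $t_{i+1}$ follow the upper sides of the arcs at $t_i$, four arcs of $\partial S$, and the lower sides of the arcs at $t_{i+1}$. Two different pairings of four points form a single $4$-cycle. Hence there is one such circle if $\sigma_f(t_i)\neq\sigma_f(t_{i+1})$, and there are two otherwise. The same count holds below $t_1$ and above $t_m$, where $\partial S$ itself realizes the pairing $0$. So there are $2(m+1)-n$ circles in all.

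Each component of the closure of $S\setminus N$ contains at least one of these circles in its boundary, and has Euler characteristic at most $1$. Thus
\[
 \chi(S)\leq-2m+2(m+1)-n=2-n.
\]
Now choose the $t_i$ so that $n$ is as large as possible. Inserting further regular values creates no further changes. Hence $\sigma_f$ agrees, at all but finitely many regular values, with a word having $n$ jumps. The first assertion follows from Sard's theorem.

If $S$ is oriented, each level arc joins a point where $h$ increases along the oriented boundary to a point where it decreases. The points $a_3$ and $a_4$ are of opposite kinds, and the kind of each $a_i$ does not depend on $t$. So $a_1$ can be joined to only one of them.
\end{proof}

\begin{proposition}\label{prop:limit}
Let $B:=\Area(R_1)+\Area(R_2)$. For each $j\geq0$,
\[
 \lim_{L\to\infty}\frac{A_j(\Gamma^L)}{L}=B+e_{j+2}.
\]
Moreover, $A_{\ori}(\Gamma^L)\geq L(B+e_{\ori})$ for all $L$.
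\end{proposition}

\begin{proof}
Let $f$ be as above. The image of a level arc is at least as long as the segment joining its ends. Also, $B$ is the integral over $t$ of the total length of the horizontal chords of $R_1$ and $R_2$. So the coarea formula gives
\[
 \Area(f)\geq L\int_{\R}\operatorname{Length}\bigl(f|_{h^{-1}(t)}\bigr)\,dt
 \geq L\left(B+\int_{\R}g_{\sigma_f(t)}(t)\,dt\right).
\]
Both lower bounds now follow from Lemma~\ref{lem:topology}.

For the upper bound, take a word $\sigma$ with $n\leq j+2$ jumps. At an arbitrarily small cost in \eqref{eq:en}, we may assume that it vanishes outside a compact subinterval of $J$. If $n=0$, we use the two plane regions. Otherwise we build a spanning map of $\Gamma^L$ from the following pieces.
\begin{itemize}
\item Over each maximal interval where $\sigma=0$, we take the corresponding parts of the two stretched plane regions.
\item Over each maximal interval where $\sigma=1$ or $\sigma=2$, we take the two ruled strips
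\[
 (\lambda,t)\longmapsto\bigl((1-\lambda)a_i(t)+\lambda a_l(t),\,Lt\bigr)\qquad(0\leq\lambda\leq1),
\]
one for each pair $(il)$ of that pairing.
\item At each jump, the four horizontal edges of the adjacent pieces form a closed quadrilateral. We attach a disk mapped onto the cone over this quadrilateral from a point in its plane.
\end{itemize}
At each vertex three faces meet in a row, so the domain is a surface $S$ with boundary. It has $4n$ vertices, $4n$ horizontal edges, $4n$ boundary edges and $2(n+1)+n$ faces. Hence $\chi(S)=2-n\geq-j$.

The area element of a ruled strip is at most $|a_i-a_l|(L+C)\,d\lambda\,dt$, where $C$ does not depend on $L$. The areas of the cones do not depend on $L$ either. The total area is therefore at most $L(B+\int g_\sigma\,dt)+O(1)$, which completes the proof.
\end{proof}

\begin{corollary}\label{cor:exist}
Suppose that $j\geq1$ and
\begin{equation}\label{eq:criterion}
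 e_{j+2}<\min(e_{j+1},e_{\ori}).
\end{equation}
Then, for all large $L$, the pair $\Gamma^L$ bounds a connected, stable, embedded, non-orientable minimal surface of genus $j$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:limit}, for large $L$ we have
\[
 A_j(\Gamma^L)<\min\bigl(A_{j-1}(\Gamma^L),A_{\ori}(\Gamma^L)\bigr).
\]
Choose $S$ with $\chi(S)\geq-j$ and $A(S,\Gamma^L)=A_j(\Gamma^L)$. Then $\chi(S)=-j$ and $S$ is non-orientable. If $S$ were disconnected, then projecting each component to the plane of its boundary would give $A(S,\Gamma^L)\geq LB\geq A_{\ori}(\Gamma^L)$. So $S$ is connected.

Theorem~\ref{thm:douglas} gives a minimal surface of least area among the spanning maps of $S$. It is embedded by Theorem~\ref{thm:eww}, and it is stable because it has least area.
\end{proof}

\begin{remark*}
The shortest pairing changes at heights where two pairings have equal length. There the two sums of opposite sides of the corresponding quadrilateral agree. This is the balancing condition of Jenkins and Serrin \cite{JS} for a minimal graph with alternating infinite boundary values. We do not need their existence theorem.
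\end{remark*}

\section{Non-extremal convex pairs}\label{sec:affine}

In this section we prove Theorem~\ref{thm:affine}. We begin with a form of Corollary~\ref{cor:exist} that involves only finitely many cross-sections.

\begin{lemma}\label{lem:alternate}
Let $k\geq1$, and let $t_0<\dots<t_k$ be points of $J$. Suppose that at each $t_i$ one pairing is strictly shorter than the other two, and that these pairings alternate between $1$ and $2$. Then \eqref{eq:criterion} holds for some $j\geq k$.
\end{lemma}

\begin{proof}
Since the $g_i$ are bounded and are continuous on $J$, the numbers $e_n$ decrease to
\[
 e_\infty:=\int_{\R}\min(0,g_1,g_2)\,dt.
\]
Choose disjoint intervals around the $t_i$, on each of which the shortest pairing is shorter than the others by a fixed margin. A word which takes the shortest pairing somewhere in every one of these intervals has at least $k+2$ jumps. So a word with at most $k+1$ jumps misses it throughout one of the intervals, and $e_{k+1}>e_\infty$. Since both $1$ and $2$ occur as the shortest pairing, also $e_{\ori}>e_\infty$.

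Let $n$ be the least integer with $e_n<\min(e_{k+1},e_{\ori})$. Then $n\geq k+2$ and $e_n<e_{n-1}$, so $j=n-2$ satisfies \eqref{eq:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Suppose first that $\Gamma$ is extremal, with convex hull $K$. A connected minimal surface spanning $\Gamma$ is embedded by Theorem~\ref{thm:eww}, and its interior lies in the interior of $K$ by the maximum principle. So it is properly embedded in the topological ball $K$, and is therefore orientable. The same applies to every affine image of $\Gamma$.

From now on we suppose that $\Gamma$ is not extremal. We are free to apply affine maps to it.

\subsection*{Step 1}
The planes $\Pi_1$ and $\Pi_2$ cannot both support the convex hull of $\Gamma$. So we may assume that $\Gamma_2$ has points on both sides of $\Pi_1$. We choose affine coordinates $(x,y,z)$ with
\[
 \Pi_1=\{x=0\},\qquad \Pi_2=\{y=0\}.
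\]
The $z$-axis meets $R_2$ in a chord through its interior, and crosses $\Gamma_2$ transversally at the two ends of this chord. At most one of the ends is a center of symmetry of $R_1$. We take an end which is not such a center as the origin $O$, and direct the axis so that the chord lies in $\{z\geq0\}$.

There is a line through $O$ in $\Pi_1$, other than the $z$-axis, which meets the interior of $R_1$ in a chord whose midpoint is not $O$. This is clear if $O\notin R_1$. Otherwise $O$ is interior to $R_1$, because $\Gamma_1\cap\Gamma_2=\emptyset$. In that case, if all these chords were bisected by $O$, then $O$ would be a center of symmetry.

After a shear $z\mapsto z+\beta y$, this line is the $y$-axis. After a shear $z\mapsto z+\gamma x$, the tangent line to $\Gamma_2$ at $O$ is the $x$-axis.

\subsection*{Step 2}
For $\alpha\in[-1,1]$, we use the coordinates $(x,y,t)$ with $t:=z+\alpha x$. Both planes contain the $t$-axis. For small $t>0$, the cross-section is
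\[
 a_1=(0,p),\quad a_2=(0,q),\quad a_3=(-u,0),\quad a_4=(v,0)
 \qquad(p<q,\ \ u,v>0).
\]
The functions $p$ and $q$ do not depend on $\alpha$. They are smooth near $t=0$, and $p+q\neq0$ there by Step~1. The functions $u$ and $v$ are smooth in $(t,\alpha)$ for small $t>0$. We set
\begin{equation}\label{eq:phi}
 \varphi(t):=(p+q)\left(\frac1u-\frac1v\right).
\end{equation}

Near $O$, the curve $\Gamma_2$ is a graph $z=O(x^2)$. If $\alpha=1$, then $u$ and $v$ extend smoothly to $t=0$, with $u(0)>0$ and $v=t+O(t^2)$. If $\alpha=-1$, the roles of $u$ and $v$ are exchanged. Thus
\begin{equation}\label{eq:blowup}
 \lim_{t\to+0}t^2\varphi'(t)=\pm\bigl(p(0)+q(0)\bigr)\neq0\qquad(\alpha=\pm1).
\end{equation}

\subsection*{Step 3}
Fix $\alpha$. We claim that the following condition suffices for an affine image of $\Gamma$ to bound a connected, stable, embedded, non-orientable minimal surface of genus at least $k$:
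\begin{equation}\label{eq:osc}
 \parbox{0.78\textwidth}{For some constant $c$ and small heights $0<t_0<\dots<t_k$, the numbers $\varphi(t_i)-c$ are nonzero and alternate in sign.}
\end{equation}
For small $s>0$, the quadratic form
\[
 x^2-\frac{c}{2}s^2xy+s^2y^2
\]
is positive definite. We apply a linear map of the $(x,y)$-plane which turns it into the Euclidean form. For $x\neq0$, the distance from $(x,0)$ to $(0,y)$ then becomes
\[
 \sqrt{x^2+\frac c2s^2xy+s^2y^2}
 =|x|+s^2\left(\frac{y^2}{2|x|}+\frac c4\,y\sgn x\right)+O(s^4).
\]
At each of the heights $t_i$ we therefore have, as $s\to0$,
\begin{align*}
 \ell_0&=u+v+s(q-p),\\
 \ell_1,\ \ell_2&=u+v+O(s^2),\\
 \ell_2-\ell_1&=\tfrac12s^2(q-p)(\varphi-c)+O(s^4).
\end{align*}
So for small $s$ the pairing $0$ is the longest at every $t_i$, and the shortest alternates between $1$ and $2$. The claim follows from Lemma~\ref{lem:alternate} and Corollary~\ref{cor:exist}.

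When $\alpha=1$, the function $\varphi$ is not constant, by \eqref{eq:blowup}. So \eqref{eq:osc} holds with $k=1$, and the equivalence in the theorem is proved.

\subsection*{Step 4}
It remains to obtain \eqref{eq:osc} for a given $k$ by perturbing $\Gamma_2$. By \eqref{eq:blowup}, we can fix a small $t_*>0$ such that $\varphi'(t_*)$ has opposite signs for $\alpha=1$ and $\alpha=-1$. Hence we can choose $\alpha$ so that
\[
 \varphi'(t_*)=0.
\]
The reflection $(x,y,t)\mapsto(-x,y,t)$ exchanges $u$ and $v$, and changes the sign of $\varphi$. So we may assume that
\[
 b:=-\left.\frac{u^2\varphi''}{p+q}\right|_{t=t_*}\geq0.
\]
Since $\Gamma_2$ has positive curvature, $u''<-2\kappa$ near $t_*$ for some $\kappa>0$. By Lemma~\ref{lem:cutoff} in Appendix~\ref{app:A}, there are $\varepsilon>0$ and $\eta\in C_c^\infty(\R)$ with
\[
 \eta''\leq\kappa\quad\text{on }\R,\qquad
 \eta(\tau)=-\frac b2\tau^2+\varepsilon\cos k\pi\tau\quad\text{on }[0,1].
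\]
We replace $u$ by
\[
 u_\delta(t):=u(t)+\delta^2\eta\left(\frac{t-t_*}{\delta}\right).
\]
For small $\delta>0$ we have $u_\delta''<-\kappa$ where $u$ has been changed. So the result is again a convex pair, and it tends to $\Gamma$ in $C^1$ as $\delta\to0$.

Let $\varphi_\delta$ be the function \eqref{eq:phi} for the new pair. For $\tau\in[0,1]$, Taylor's formula gives
\[
 \lim_{\delta\to0}\frac{\varphi_\delta(t_*+\delta\tau)-\varphi(t_*)}{\delta^2}
 =\frac{\varphi''}{2}\tau^2-\frac{p+q}{u^2}\,\eta(\tau)
 =-\varepsilon\,\frac{p+q}{u^2}\cos k\pi\tau,
\]
where the coefficients are evaluated at $t_*$. Hence, for small $\delta$, the new pair satisfies \eqref{eq:osc} with $c=\varphi(t_*)$ and $t_i=t_*+\delta i/k$. Step~3 applies to it, and the proof is complete.
\end{proof}

\begin{remark*}
When $R_1$ and $R_2$ meet along a segment, Ekholm, White and Wienholtz \cite[Section~6]{EWW} expect $\Gamma$ itself to bound embedded minimal surfaces of arbitrarily large genus. Theorem~\ref{thm:affine} applies to such pairs. It does not confirm that expectation, because our boundary depends on $k$.
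\end{remark*}

\section{Prescribing the planes and the genus}\label{sec:genus}

A convex pair in parallel planes is extremal, so it bounds no non-orientable minimal surface. The following theorem shows that any tilt of the planes, however small, allows every non-orientable type.

\begin{theorem}\label{thm:genus}
Let $\Pi_1$ and $\Pi_2$ be non-parallel planes, and let $k\geq1$. Then there is a convex pair of real analytic curves $\Gamma_i\subset\Pi_i$, with $R_1\cap R_2=\emptyset$, which bounds a connected, stable, embedded, non-orientable minimal surface of genus $j$ for each $j=1,\dots,k$.
\end{theorem}

The proof uses two lemmas. The numbers in \eqref{eq:en} make sense for arbitrary compact convex regions $R_i\subset\Pi_i$ with non-empty interior, and the first lemma allows us to work with regions that have corners.

\begin{lemma}\label{lem:cont}
The numbers $e_n$ and $e_{\ori}$ depend continuously on $R_1$ and $R_2$ in the Hausdorff metric.
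\end{lemma}

\begin{proof}
When convex regions converge, their horizontal chords converge at every height that meets the interior of the limit. So the functions $g_i$ converge at every $t$ except possibly at the top and bottom heights of the two regions. They are uniformly bounded and have uniformly bounded supports, hence they converge in $L^1(\R)$. By \eqref{eq:en}, both $e_n$ and $e_{\ori}$ are Lipschitz functions of $(g_1,g_2)$ in the $L^1$-norm.
\end{proof}

We take $\Pi_1\cap\Pi_2$ as the $t$-axis. We identify the horizontal plane isometrically with $\C$, so that $\Pi_2$ meets it in $\R$ and $\Pi_1$ meets it in $e^{i\omega}\R$, where $0<\omega<\pi$.

\begin{lemma}\label{lem:section}
There are points $a_1=pe^{i\omega}$ and $a_2=e^{i\omega}$, with $0<p<1$, and real numbers $x_3<0<x_4$, such that the function
\[
 D(x):=|x-a_1|-|x-a_2|\qquad(x\in\R)
\]
satisfies
\[
 D(x_3)=D(x_4),\qquad D'(x_3)<0<D'(x_4),
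\]
and such that $\ell_1=\ell_2<\ell_0$ for the four points $a_1,a_2,x_3,x_4$.
\end{lemma}

\begin{proof}
First let $p=0$. For $x\neq0$,
\[
 D'(x)=\sgn x-\frac{x-\cos\omega}{|x-e^{i\omega}|}
\]
has the sign of $x$. So for $c$ slightly larger than $D(0)$, the equation $D=c$ has simple roots $x_3<0<x_4$. By the strict triangle inequality,
\[
 \ell_1=|x_3|+|x_4-e^{i\omega}|<|x_3|+x_4+1=\ell_0.
\]
The simple roots and the strict inequalities persist for small $p>0$. Finally, $\ell_1-\ell_2=D(x_3)-D(x_4)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Divide $[0,1]$ into consecutive intervals $I_0,\dots,I_k$. Choose a smooth function $\psi$ on $[0,1]$ with $|\psi''|\leq1$, which has sign $(-1)^i$ in the interior of $I_i$, and whose integrals $w_i:=\int_{I_i}|\psi|\,dt$ satisfy
\begin{equation}\label{eq:weights}
 w_i>w_{i+1}+\dots+w_k\qquad(0\leq i\leq k).
\end{equation}
A sum of bump functions with small, rapidly decreasing amplitudes will do.

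Take the points of Lemma~\ref{lem:section}, and set $c:=D(x_3)=D(x_4)$. Let $X_3$ and $X_4$ be the local inverses of $D$ near $x_3$ and $x_4$, so that $X_3'<0<X_4'$. For small $\delta>0$ and $0\leq t\leq1$, we define
\[
 a_3(t):=X_3\bigl(c-\delta t^2+\delta\psi(t)\bigr),\qquad
 a_4(t):=X_4\bigl(c-\delta t^2\bigr).
\]
Then
\[
 a_3''=-\delta(2-\psi'')X_3'(c)+O(\delta^2)>0,\qquad
 a_4''=-2\delta X_4'(c)+O(\delta^2)<0.
\]
Hence the two regions
\[
 R_1:=[a_1,a_2]\times[0,1],\qquad
 R_2:=\{(x,t)\mid 0\leq t\leq1,\ a_3(t)\leq x\leq a_4(t)\}
\]
are convex. They are disjoint, since $p>0$. Here $J=(0,1)$, and for small $\delta$ we have
\begin{equation}\label{eq:gains}
 g_1<0,\qquad g_2<0,\qquad g_1-g_2=D(a_3)-D(a_4)=\delta\psi\qquad\text{on }J.
\end{equation}

We now estimate $e_{m+2}$ for $m\geq0$. By \eqref{eq:gains}, we need only consider words that vanish outside $J$ but not identically. If such a word is $0$ on a maximal subinterval of $J$, we can give it there the nonzero value of a neighboring interval. This lowers the integral and adds no jumps. So we may assume that the word takes only the values $1$ and $2$ in $J$. Two of its jumps are then at the ends of $J$, and at most $m$ are inside. For such a word,
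\[
 \int g_\sigma\,dt=e_\infty+\delta\int_{W(\sigma)}|\psi|\,dt,
 \qquad e_\infty:=\int_J\min(g_1,g_2)\,dt,
\]
where $W(\sigma)\subset J$ is the set on which $\sigma$ selects the longer of the pairings $1$ and $2$.

Let $1\leq j\leq k$. If $\sigma$ has at most $j-1$ jumps inside $J$, then $W(\sigma)$ contains almost all of one of the intervals $I_0,\dots,I_j$. Thus
\[
 e_{j+1}\geq e_\infty+\delta w_j.
\]
On the other hand, with $j$ jumps inside $J$ we can select the shorter pairing on all of $I_0,\dots,I_j$. So by \eqref{eq:weights},
\[
 e_{j+2}\leq e_\infty+\delta(w_{j+1}+\dots+w_k)<e_{j+1}.
\]
Also, \eqref{eq:gains} gives $e_{\ori}=e_2\geq e_{j+1}$. Hence \eqref{eq:criterion} holds for $j=1,\dots,k$.

Any convex region is a Hausdorff limit of regions bounded by real analytic curves of positive curvature. (Convolve its support function with the Poisson kernel and add a small positive constant.) By Lemma~\ref{lem:cont}, we can replace $R_1$ and $R_2$ by such regions, keeping them disjoint and keeping the $k$ strict inequalities \eqref{eq:criterion}. By Corollary~\ref{cor:exist}, the pair $\Gamma^L$ has the required properties for large $L$.
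\end{proof}

\begin{remark*}
This comparison of areas cannot produce orientable surfaces of positive genus. For any convex pair, convexity gives $\ell_0''=-\sum_{i=1}^4|a_i''|$ on $J$, while
\[
 |a_i-a_l|''\geq-|a_i''|-|a_l''|.
\]
So $g_1$ and $g_2$ are convex on $J$. Each is negative on at most one interval, and therefore $e_{\ori}=e_2$. Thus, to leading order in $L$, no orientable surface does better than an annulus or two disks. The examples exist because the difference $g_1-g_2$ of the two convex functions can change sign arbitrarily often.
\end{remark*}

\appendix
\section{}\label{app:A}

The following elementary fact was used in Step~4 of the proof of Theorem~\ref{thm:affine}.

\begin{lemma}\label{lem:cutoff}
Let $b\geq0$, $\kappa>0$ and $k\geq1$. Then there are $\varepsilon>0$ and $\eta\in C_c^\infty(\R)$ such that $\eta''\leq\kappa$ on $\R$ and $\eta(\tau)=-b\tau^2/2+\varepsilon\cos k\pi\tau$ for $|\tau|\leq1$.
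\end{lemma}

\begin{proof}
Let $\xi\colon\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and equal to $0$ on $[1,\infty)$. For $N\geq1$, set $\zeta(\tau):=\xi(N^{-1}\log|\tau|)$, with $\zeta(0):=1$. Then $\zeta\in C_c^\infty(\R)$, $\zeta=1$ on $[-1,1]$, and
\[
 (\tau^2\zeta)''=2\xi+\frac{3\xi'}{N}+\frac{\xi''}{N^2}\geq-\frac CN,
\]
where $C$ depends only on $\xi$. Fix $N$ with $bC/N\leq\kappa$, so that $(-b\tau^2\zeta/2)''\leq\kappa/2$. Then
\[
 \eta(\tau):=\zeta(\tau)\left(-\frac b2\tau^2+\varepsilon\cos k\pi\tau\right)
\]
has the required properties for small $\varepsilon>0$.
\end{proof}

\end{document}
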